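\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ch}{\operatorname{ch}}

\title{Brill--Noether Theory for Coverings\\ of an Arbitrary Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
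Let $\pi:X\to C$ be a covering of degree $n$ of a complex curve $C$ of
genus $g$. The Picard variety of $X$ is stratified by the
Harder--Narasimhan type of $\pi_*L$. Let $g+\rho$ be the expected
dimension of a stratum. For every covering, we show that a type with
$\rho\ge0$, or a specialisation of it, occurs. For a general covering
with at least $2n-2$ branch points, we show that the stratum is
non-empty and of the expected dimension if $\rho\ge 2gn(n-1)$, and empty
if $\rho<-2gn(n-1)$. When there are enough branch points, we describe in
every rank the locus of semistable bundles on $X$ whose direct image is
not semistable. This answers a question of Coskun, Larson and Vogt for
such coverings.
\end{abstract}

\section*{Introduction}

When a curve $X$ is given as a covering of another curve $C$, a line
bundle on $X$ yields a vector bundle on $C$ by direct image. The
instability of this vector bundle measures how special the line bundle
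is. One would like to know which kinds of instability occur, and in
families of what dimension.

To fix notation, let $C$ be a smooth connected projective curve of genus
$g$ over $\CC$. Let $\pi:X\to C$ be a covering of degree $n\ge2$, where
$X$ is smooth and connected of genus $g_X$, and let $b$ be the degree of
the ramification divisor $R$. The Prym variety $P$ is the identity
component of the kernel of $\Nm:J(X)\to J(C)$. It has dimension
$$g_X-g=(n-1)(g-1)+b/2,$$
and $(A,L)\mapsto\pi^*A\otimes L$ is an isogeny $J(C)\times P\to J(X)$.
We write $\theta$ for the restriction to $P$ of the principal
polarisation of $J(X)$.

Let $\cB_{N,d}$ be the stack of bundles of rank $N$ and degree $d$ on
$C$. The bundles of a given Harder--Narasimhan type
$\tau=((r_1,d_1),\dots,(r_l,d_l))$, where $d_1/r_1>\dots>d_l/r_l$, form
a smooth irreducible locally closed substack $\cS_\tau$ of codimension
$$u(\tau)=\sum_{i<j}\bigl(r_jd_i-r_id_j+r_ir_j(g-1)\bigr)$$
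(see [AB]). We consider only types for which $\cS_\tau\ne\emptyset$,
which is no restriction if $g\ge1$. For $N=n$, put
$$\phi:\Pic^{d+b/2}(X)\longrightarrow\cB_{n,d},\quad \phi(L)=\pi_*L,
\qquad W^\tau=\phi^{-1}(\cS_\tau).$$
The scheme $W^\tau$ has expected dimension $g_X-u(\tau)$ and is
invariant under translation by $\pi^*J(C)$. The appropriate
Brill--Noether number is therefore
$$\rho(\tau)=g_X-g-u(\tau).$$

We call $\pi$ {\it simple} if every branch point has exactly $n-1$
preimages and the monodromy group is the full symmetric group. The
simple coverings of $C$ with given $n$ and $b>0$ form an irreducible
Hurwitz space [GK], and a {\it general covering} means a general point
of this space. The curve $C$ itself is always arbitrary.

For $C=\PP^1$ the $W^\tau$ are the splitting loci. H.~Larson [L] proved
that, for a general covering, they are smooth of dimension $\rho(\tau)$
if $\rho(\tau)\ge0$ and empty otherwise. The dimension was also found by
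Cook-Powell and Jensen [CJ], and the global geometry was determined in
[LLV]. For $g\ge1$, attention has centred on the open stratum. Beauville
[B] conjectured that the direct image of a general bundle is semistable,
and stable if $g\ge2$; Coskun, E.~Larson and Vogt [CLV1] proved this for
general coverings. In [CLV2] they ask for a description, for a general
covering, of the locus of semistable bundles on $X$ whose direct image
is not semistable.

We prove the following three theorems. A substack of $\cB_{N,d}$ is
called {\it invariant} if it is preserved by tensoring with line bundles
of degree $0$.

\medskip\noindent
{\bf Theorem 1.4.} {\it Let $\pi$ be any covering and $V$ any bundle on
$X$, and let $\pi_*V$ have rank $N$ and degree $d$. Let
$Z\subset\cB_{N,d}$ be an invariant integral closed substack of
codimension $u$. Then every closed subvariety of $P$ of dimension at
least $u$ contains a point $L$ with $\pi_*(V\otimes L)\in Z$.}

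\medskip\noindent
In particular the image of $\phi$ meets the closure of $\cS_\tau$
whenever $\rho(\tau)\ge0$.

\medskip\noindent
{\bf Theorem 3.1.} {\it Let $\pi$ be a general covering with
$b\ge2n-2$, and put $c=2gn(n-1)$. If $\rho(\tau)\ge c$, then $W^\tau$ is
non-empty, reduced and of pure dimension $g_X-u(\tau)$. If
$\rho(\tau)<-c$, then $W^\tau$ is empty.}

\medskip\noindent
The full statement also gives the closure and the class of $W^\tau$.
Note that $c$ does not depend on $b$.

For $0<r<N$, let $e_r$ be the least integer greater than $rd/N$, and put
$\tau_r=((r,e_r),(N-r,d-e_r))$.

\medskip\noindent
{\bf Theorem 4.3.} {\it Suppose that $g\ge1$ and that $\pi$ is simple
with $b\ge2gm^2n^4$. Consider the semistable bundles $V$ of rank $m$ on
$X$ with $\deg\pi_*V=d$, and put $N=mn$. For $0<r<N$, those for which
$\pi_*V$ has type $\tau_r$ form a non-empty locus of pure codimension
$r(N-r)(g-1)+Ne_r-rd$. The union of the closures of these $N-1$ loci is
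the locus where $\pi_*V$ is not semistable.}

\medskip\noindent
For each $C$, $n$ and $m$, this answers the question of [CLV2] for all
but finitely many values of $g_X$. For line bundles on a general
covering it is enough that $b\ge5gn^2$ (Corollary 3.3).

In the range $-c\le\rho(\tau)<c$ we obtain only bounds for
$\dim W^\tau$. We do not treat irreducibility, and we do not describe
the unstable locus for coverings with few branch points.

In \S1 we attach a positive degree to each invariant substack and deduce
Theorem 1.4. In \S2 we show that, for a general covering, $\phi$ is
smooth outside a set whose dimension is bounded independently of $b$.
The consequences for the $W^\tau$ are drawn in \S3, and bundles of
higher rank are treated in \S4.

\section{Existence}

As in Larson's existence proof over $\PP^1$ [L], we show that the class
of the locus in question is a universal multiple of a power of $\theta$,
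and then test the coefficient on a convenient family. Our test families
are products of Hecke lines in the sense of Narasimhan and Ramanan [NR].

Fix $N\ge2$ and an invariant integral closed substack $Z$ of
$\cB=\cB_{N,d}$ of codimension $u\ge1$. Consider data
$$h=(E_0;\ y_1,\dots,y_u;\ \Lambda_1,\dots,\Lambda_u),$$
where $E_0\in\cB_{N,d+u}$, the $y_i$ are distinct points of $C$, and
$\Lambda_i\subset E_{0,y_i}^*$ is a subspace of dimension $2$. Let
$T_h\cong(\PP^1)^u$ be the variety of $u$-tuples of lines
$t_i\subset\Lambda_i$. The exact sequence
\begin{equation}\label{cube}
0\longrightarrow\cE\longrightarrow E_0\boxtimes\cO_{T_h}\longrightarrow
\bigoplus_{i=1}^u\cO_{y_i}\boxtimes\cO_i(1)\longrightarrow0
\end{equation}
defines a family of bundles $E_t$, and so a morphism $T_h\to\cB$. We
call this a {\it Hecke cube}.

The data $h$ form a smooth irreducible stack $\mathcal H$, and the cubes
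form a smooth proper family $\mathcal T\to\mathcal H$ of relative
dimension $u$. The morphism $e:\mathcal T\to\cB$ is smooth. Indeed, a
point above $E$ is given by the points $y_i$, a line in each $E_{y_i}$
(these determine $E_0$ and $t$), and planes $\Lambda_i\supset t_i$. So
$e^{-1}(Z)$ is reduced and has the same dimension as $\mathcal H$. By
generic smoothness, a general cube meets $Z$ transversally in finitely
many points, and these lie in any prescribed dense open subset of $Z$.
We denote their number by $\deg Z$.

\begin{lemma}
$\deg Z\ge1$.
\end{lemma}

\begin{proof}
It is enough to find one cube which meets $Z$ transversally at one
smooth point $E$. For then $e^{-1}(Z)\to\mathcal H$ is \'etale at some
point, hence dominant.

Let $y\in C$, and let $v\in E_y$ and $\lambda\in E_y^*$ be non-zero with
$\lambda(v)=0$. Let $E'\supset E$ be the elementary transformation for
which $v$ spans the kernel of $E_y\to E'_y$. Let
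$\Lambda\subset (E'_y)^*$ be the plane of forms which restrict on $E_y$
to multiples of $\lambda$. If $z$ is a local coordinate at $y$, the
kernels of these forms near $E$ are the lattices
$(1+sz^{-1}v\otimes\lambda)E$, $s\in\CC$. So the tangent vector
$\xi(y,v,\lambda)\in H^1(\End E)$ to this Hecke line pairs with
$\varphi\in H^0(\End E\otimes K_C)$ to give $\lambda(\varphi(y)v)$, up
to a non-zero factor.

Suppose that $\varphi$ is annihilated by all $\xi(y,v,\lambda)$ with $y$
outside a finite set. Then every vector in a general fibre is an
eigenvector of $\varphi$, so $\varphi=\omega\cdot{\rm id}$ with
$\omega\in H^0(K_C)$. Since $Z$ is invariant, its tangent space contains
$H^1(\cO_C)\cdot{\rm id}$. Such a $\varphi$ is therefore conormal to $Z$
only if it is zero.

We can thus choose successively $u$ classes $\xi(y_i,v_i,\lambda_i)$, at
distinct points, which form a basis of the normal space to $Z$ at $E$.
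Performing the $u$ elementary transformations together gives the
required cube.
\end{proof}

Let $f\in H^2(C,\QQ)$ denote the class of a point, and let
$[Z]\in H^{2u}(\cB,\QQ)$ be the class of $Z$.

\begin{lemma}
Let $T$ be a projective variety and $\psi:T\to\cB$ the morphism defined
by a bundle $\cE$ on $C\times T$. If $\ch\cE=N+f\cdot(d-\eta)$ with
$\eta\in H^2(T,\QQ)$, then
$$\psi^*[Z]=\deg Z\cdot\frac{\eta^u}{u!}.$$
\end{lemma}

\begin{proof}
By the theorem of Atiyah and Bott ([AB]; see [HS] for the stack), the
ring $H^*(\cB,\QQ)$ is generated by the K\"unneth components of the
Chern character of the universal bundle. Write $[Z]$ as a homogeneous
polynomial in the components of positive degree. By hypothesis, the
coefficient of $f$ in $\ch_2$ pulls back to $-\eta$, and all the other
components of positive degree pull back to zero. Hence
$\psi^*[Z]=a\eta^u$, where $a\in\QQ$ depends only on $Z$.

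By (\ref{cube}), a Hecke cube satisfies the hypothesis with
$\eta=\sum c_1(\cO_i(1))$, and then $\int_{T_h}\eta^u=u!$. Taking the
cube general, we find $u!\,a=\deg Z$.
\end{proof}

\begin{lemma}
Let $V$ be a bundle of rank $m$ on $X$, and let $\mathcal P$ be a
Poincar\'e bundle on $X\times P$ which is trivial on some
$\{x\}\times P$. Put $N=mn$ and $d=\deg\pi_*V$. Then
$$\ch\bigl((\pi\times1)_*(V\otimes\mathcal P)\bigr)=N+f\cdot(d-m\theta).$$
\end{lemma}

\begin{proof}
Let $f_X$ be the class of a point of $X$. The class
$\gamma=c_1(\mathcal P)$ lies in $H^1(X)\otimes H^1(P)$ and satisfies
$\gamma^2=-2f_X\theta$ and $f_X\gamma=0$ [ACGH, Ch.~VIII, \S2]. By the
Grothendieck--Riemann--Roch theorem, the required class is the direct
image of
$$(m+f_X\deg V)(1+\gamma-f_X\theta)\Bigl(1-\frac b2f_X\Bigr)
=m+m\gamma+f_X(d-m\theta).$$
The direct image of $\gamma$ lies in $H^1(C)\otimes H^1(P)$ and is the
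first Chern class of the norm of $\mathcal P$. This norm is trivial on
each $C\times\{L\}$, so it is pulled back from $P$. Hence
$(\pi\times1)_*\gamma=0$.
\end{proof}

\begin{theorem}
Let $\pi$ be any covering and $V$ any bundle on $X$, and let $\pi_*V$
have rank $N$ and degree $d$. Let $Z\subset\cB_{N,d}$ be an invariant
integral closed substack of codimension $u$. Then every closed
subvariety $T$ of $P$ of dimension at least $u$ contains a point $L$
with $\pi_*(V\otimes L)\in Z$.
\end{theorem}

\begin{proof}
We may assume that $u\ge1$. Define $\psi:T\to\cB$ by
$\psi(L)=\pi_*(V\otimes L)$. By Lemmas 1.2 and 1.3,
\begin{equation}\label{class}
\psi^*[Z]=\deg Z\cdot\frac{(m\theta)^u}{u!}\Big|_T .
\end{equation}
This class is non-zero, by Lemma 1.1 and the ampleness of $\theta$. But
$[Z]$ restricts to zero on $\cB\setminus Z$, so $\psi(T)$ meets $Z$.
\end{proof}

\section{The differential of the direct image map}

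For a bundle $V$ on $X$, the sheaf $\pi_*\End V$ is the centraliser of
$\pi_*\cO_X$ in $\End(\pi_*V)$, and is therefore a subbundle. Put
$$Q_V=\End(\pi_*V)/\pi_*\End V .$$
The differential of the morphism $V\mapsto\pi_*V$ is the map
$H^1(\pi_*\End V)\to H^1(\End(\pi_*V))$, and its cokernel is $H^1(Q_V)$.

For a line bundle $L$, put $S_L=Q_L^*$. The trace form identifies $S_L$
with the subbundle of $\End(\pi_*L)$ orthogonal to $\pi_*\cO_X$. Away
from the branch points, it consists of the matrices with zero diagonal.
By Serre duality,
\begin{equation}\label{coker}
(\operatorname{coker}d\phi_L)^*\cong H^0(S_L\otimes K_C).
\end{equation}
The definition of $S_L$ makes sense for any finite flat morphism $\pi$.
It gives a vector bundle whose formation commutes with base change,
because evaluation on a local generator of $L$ splits the inclusion
$\pi_*\cO\to\End(\pi_*L)$.

Suppose now that $\pi$ is simple. The reduced curve $X\times_CX$ is the
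union of the diagonal and a second curve $Y$. This curve is irreducible,
since the monodromy group is doubly transitive. It is also smooth: near
$(x,x)$, with $x$ a ramification point, $X\times_CX$ is given by
$s^2=t^2$ and $Y$ by $s=-t$, while at all other points one of the
projections is \'etale. Let $p_1,p_2:Y\to X$ be the projections, and let
$q:Y\to C$ be the natural map, of degree $n(n-1)$.

\begin{lemma}
Let $\pi$ be simple. Then
$$Q_V\cong q_*\bigl(p_1^*(V^*(R))\otimes p_2^*V\bigr).$$
Moreover there is a line bundle $N_0$ on $Y$ such that, for every line
bundle $L$ on $X$,
$$S_L\cong q_*\bigl(N_0\otimes p_1^*L^{-1}\otimes p_2^*L\bigr).$$
\end{lemma}

\begin{proof}
By duality, $(\pi_*V)^*\cong\pi_*(V^*(R))$. So $\End(\pi_*V)$ is the
direct image of the bundle $\cM_V=V^*(R)\boxtimes V$ on $X\times_CX$.
Away from the branch points, the diagonal of $X\times_CX$ gives the
diagonal blocks of a matrix, and $Y$ gives the other blocks.

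The kernel of the surjection $\End(\pi_*V)\to q_*(\cM_V|_Y)$ is a
subbundle which agrees generically with $\pi_*\End V$, so the two are
equal. This proves the first formula. In the same way, $S_L$ is the
direct image of $I\otimes\cM_L$, where $I$ is the ideal of the diagonal
in $X\times_CX$. Now $I$ is a torsion-free $\cO_Y$-module of rank $1$,
hence a line bundle on $Y$. Take $N_0=I\otimes p_1^*\cO_X(R)$.
\end{proof}

\begin{lemma}
Let $\pi$ be simple. The homomorphism $P\to J(Y)$ given by
$L\mapsto p_1^*L^{-1}\otimes p_2^*L$ has finite kernel.
\end{lemma}

\begin{proof}
The norm of $p_1^*L^{-1}\otimes p_2^*L$ with respect to $p_2$ is
$(\pi^*\Nm L\otimes L^{-1})^{-1}\otimes L^{n-1}=L^n$.
\end{proof}

We shall use the smoothness theorem of H.~Larson [L] in the following
form. If $\pi':X'\to\PP^1$ is a general covering of given degree and
genus, then $H^1(\cO_{X'})\to H^1(\End(\pi'_*L'))$ is surjective for
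{\it every} line bundle $L'$ on $X'$. (When $X'$ is rational this is
clear, since $\pi'_*L'$ is balanced.) By (\ref{coker}), this says that
\begin{equation}\label{larson}
H^0(\PP^1,S_{L'}(-2))=0\quad\text{for all }L'.
\end{equation}
The same vanishing holds over any curve.

\begin{proposition}
Fix a line bundle $M$ of degree $-2$ on $C$, and let $\pi$ be a general
covering with $b\ge2n-2$. Then $H^0(S_L\otimes M)=0$ for every line
bundle $L$ on $X$.
\end{proposition}

\begin{proof}
Tensoring $L$ with a line bundle from $C$ does not change $S_L$, so only
finitely many degrees $k=\deg L$ need be considered. For each $k$, the
assertion is an open condition on the Hurwitz space, by semicontinuity
and the properness of $\Pic^k$. It therefore suffices to verify it for
the generic member of one family.

Let $\Delta=\operatorname{Spec}\CC[[t]]$, and let $\mathcal C$ be the
blow-up of $C\times\Delta$ at a point of the special fibre. The special
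fibre of $\mathcal C$ is $C\cup\Gamma$, where $\Gamma\cong\PP^1$ meets
$C$ at one point $y$. Let $\pi':X'\to\Gamma$ be a general covering of
degree $n$ with $b$ branch points, none equal to $y$; it exists because
$b\ge2n-2$. Attach copies $C_1,\dots,C_n$ of $C$ to $X'$ at the $n$
points above $y$. This gives a curve $X_0$ of compact type and a finite
flat morphism $X_0\to C\cup\Gamma$ which is \'etale over a neighbourhood
of $C$.

Extend the branch points to sections of $\mathcal C\to\Delta$. The
covering then extends to a finite flat morphism
$\mathcal X\to\mathcal C$, simply branched along these sections and
\'etale elsewhere. (This is the simplest case of the smoothing of
admissible coverings [HM].) The generic fibre is a simple covering of
$C$, because its monodromy group contains that of $\pi'$.

Let $\mathcal N$ be the pull-back of $M$ to $\mathcal C$, tensored with
$\cO(\Gamma)$. It has degree $-1$ on both $C$ and $\Gamma$. Let $L$ be
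any line bundle on $X_0$ whose restrictions $L_i$ to the $C_i$ have
degree $0$ and whose restriction $L'$ to $X'$ has degree $k$. Then
$$(S_L\otimes\mathcal N)|_C\cong
\bigoplus_{i\ne j}L_i^{-1}\otimes L_j\otimes\mathcal N|_C$$
is a sum of line bundles of degree $-1$. So a section of
$S_L\otimes\mathcal N$ on $C\cup\Gamma$ vanishes on $C$. Its restriction
to $\Gamma$ then vanishes at $y$, and is a section of $S_{L'}(-2)$. By
(\ref{larson}) it is zero.

Since $X_0$ is of compact type, these line bundles $L$ form the special
fibre of a component of the relative Picard scheme which is proper over
$\Delta$, and whose generic fibre is the whole of $\Pic^k$. By
semicontinuity, the vanishing holds for every line bundle of degree $k$
on the geometric generic fibre.
\end{proof}

We pass from $M$ to $K_C$ by an ampleness argument of the kind used by
Fulton, Harris and Lazarsfeld [FHL] for excess linear series. For
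$j\ge1$, let $\Sigma_j\subset\Pic^{d+b/2}(X)$ be the closed set where
$\operatorname{coker}d\phi$ has dimension at least $j$. It is invariant
under $\pi^*J(C)$.

\begin{theorem}
Let $\pi$ be a general covering with $b\ge2n-2$, and put $c=2gn(n-1)$.
Then $\Sigma_j$ is empty for $j>c$, and $\dim\Sigma_j\le g+c-j$ for
$1\le j\le c$. In particular $\phi$ is smooth outside a closed set of
dimension less than $g+c$.
\end{theorem}

\begin{proof}
Fix an effective divisor $D$ of degree $2g$ on $C$. We may assume that
Proposition 2.3 holds for $\pi$ with $M=K_C(-D)$.

Fix $L_0\in\Pic^{d+b/2}(X)$, and let $T$ be an irreducible component of
$\Sigma_j\cap(L_0\otimes P)$. In view of the isogeny
$J(C)\times P\to J(X)$, we must show that $\dim T\le c-j$. For $L\in T$
put
$$N_L=N_0\otimes p_1^*L^{-1}\otimes p_2^*L\otimes q^*K_C,$$
and let $s=\deg N_L$. By (\ref{coker}) and Lemma 2.1, $h^0(N_L)\ge j$.
The union $T'$ of the linear systems $|N_L|$, $L\in T$, is closed in the
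symmetric product $Y^{(s)}$. By Lemma 2.2, $\dim T'\ge\dim T+j-1$.

Suppose that $\dim T'\ge c$. For any $z\in Y$ and $i\ge1$, the divisor
$z+Y^{(i-1)}$ is ample on $Y^{(i)}$ [ACGH, Ch.~VII, Proposition 2.2].
Apply this successively to the $c$ points of $q^*D$, counted with
multiplicity. Each intersection is non-empty and lowers the dimension by
at most one, so some divisor in $T'$ contains $q^*D$. For the
corresponding $L$ we have
$$H^0(S_L\otimes K_C(-D))=H^0(N_L(-q^*D))\ne0,$$
a contradiction. Hence $\dim T+j-1<c$.
\end{proof}

\section{Dimension and class of $W^\tau$}

Write $Z_\tau$ for the closure of $\cS_\tau$. It is an invariant
integral closed substack. We put $\deg\tau=\deg Z_\tau$, with the
convention that $\deg\tau=1$ if $u(\tau)=0$.

\begin{theorem}
Let $\pi$ be a general covering with $b\ge2n-2$. Put $c=2gn(n-1)$,
$u=u(\tau)$ and $\rho=\rho(\tau)$.
\begin{enumerate}
\item[\rm(i)] If $\rho\ge c$, then $W^\tau$ is non-empty, reduced and of
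pure dimension $g_X-u$, and its singular locus has dimension less than
$g+c$. Its closure is $\phi^{-1}(Z_\tau)$, and this cuts on any
translate of $P$ a cycle of class $\deg\tau\cdot\theta^u/u!$.
\item[\rm(ii)] If $-c\le\rho<c$, then every component $W$ of $W^\tau$
satisfies $\rho\le\dim W-g\le(\rho+c)/2$.
\item[\rm(iii)] If $\rho<-c$, then $W^\tau$ is empty.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\cB_{n,d}$ is smooth, every component of $\phi^{-1}(Z_\tau)$ or
of $W^\tau$ has dimension at least $g_X-u=g+\rho$.

Suppose that $\rho\ge c$. By Theorem 1.4, $\phi^{-1}(Z_\tau)$ is
non-empty. By Theorem 2.4, $\phi$ is smooth at the general point of each
of its components. Each component therefore has codimension exactly $u$,
is generically reduced, and has its general point in $W^\tau$. Now
$W^\tau$ is locally defined by $u$ equations and is smooth outside
$\Sigma_1$. It is thus a generically reduced local complete
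intersection, hence reduced.

As $Z_\tau$ is invariant, the \'etale map
$J(C)\times(L_0\otimes P)\to\Pic^{d+b/2}(X)$ pulls the scheme
$\phi^{-1}(Z_\tau)$ back to
$J(C)\times\bigl(\phi^{-1}(Z_\tau)\cap(L_0\otimes P)\bigr)$. The second
factor is then generically reduced and of pure codimension $u$, so its
class is given by (\ref{class}) with $m=1$. This proves (i).

Now let $\rho<c$, and let $W$ be a component of $W^\tau$, of dimension
$g+\rho+j$ with $j\ge0$. The tangent space to $W^\tau$ at $L\in W$ is
the kernel of the map induced by $d\phi$ from $H^1(\cO_X)$ to the normal
space of $\cS_\tau$, which has dimension $u$. The cokernel of this map
therefore has dimension at least $j$. If $j\ge1$, it follows that
$W\subset\Sigma_j$, and Theorem 2.4 gives $\rho+2j\le c$. This
inequality also holds if $j=0$. So
$$0\le\dim W-g=\rho+j\le(\rho+c)/2,$$
where the first inequality holds because $W$ is invariant under
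$\pi^*J(C)$. This proves (ii) and (iii).
\end{proof}

For the rest of the paper we assume that $g\ge1$. Let
$\tau=((r,e),(N-r,d-e))$ be a type with two steps, so that
$$u(\tau)=r(N-r)(g-1)+Ne-rd.$$
Let $\mathcal Q_\tau$ be the stack of pairs consisting of a bundle
$E\in\cB_{N,d}$ and a subsheaf $F\subset E$ of rank $r$ and degree $e$.

\begin{lemma}
The morphism $\mathcal Q_\tau\to\cB_{N,d}$ is proper with image
$Z_\tau$, and is an isomorphism over $\cS_\tau$. In particular the
bundles which are not semistable form the set
$Z_{\tau_1}\cup\dots\cup Z_{\tau_{N-1}}$.
\end{lemma}

\begin{proof}
The morphism is a relative Quot scheme, hence proper. The stack
$\mathcal Q_\tau$ is open in the stack of extensions of a coherent sheaf
of rank $N-r$ and degree $d-e$ by a bundle of rank $r$ and degree $e$,
and the latter is smooth and irreducible. The locus where $F$ and $E/F$
are semistable bundles is open and non-empty, and its image is
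$\cS_\tau$. For $E\in\cS_\tau$, the Harder--Narasimhan subbundle $F$ is
the only subsheaf of rank $r$ and degree $e$, and
$\operatorname{Hom}(F,E/F)=0$. This proves the first assertion.

For the second, note that a bundle fails to be semistable exactly when
it has a subsheaf of rank $r$ and degree $e_r$ for some $0<r<N$.
\end{proof}

\begin{corollary}
Let $\pi$ be a general covering with $b\ge5gn^2$. Then each
$W^{\tau_r}$, $0<r<n$, is non-empty and reduced, of pure codimension
$r(n-r)(g-1)+ne_r-rd$. The union of their closures is the locus of line
bundles whose direct image is not semistable.
\end{corollary}

\begin{proof}
We have $u(\tau_r)\le gn^2/4+n$ and $g_X-g\ge5gn^2/2$. So
$\rho(\tau_r)\ge2gn^2-n\ge c$. Apply Theorem 3.1(i) and Lemma 3.2.
\end{proof}

For $g\ge2$ and large $n$ the bound on $b$ has the right order of
magnitude, since the necessary condition $\rho(\tau_{[n/2]})\ge0$
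already requires $b$ to be roughly $n^2(g-1)/2$ or more.

It remains to compute the classes of these loci.

\begin{proposition}
Let $\tau=((r,e),(N-r,d-e))$ and $u=u(\tau)$. Let $E_0$ be a general
bundle of rank $N$ and degree $d+u$, and let $\Quot(E_0)$ be the scheme
of its subsheaves of rank $r$ and degree $e$, with universal subsheaf
$\cF$. Then, for any $y\in C$,
$$\deg\tau=\int_{\Quot(E_0)}c_{r-1}(\cF_y^*)^u .$$
\end{proposition}

\begin{proof}
By generic smoothness, $\Quot(E_0)$ is smooth of the expected dimension
$(r-1)u$. Complete $E_0$ to a general Hecke cube $T_h$. This meets
$Z_\tau$ transversally in $\deg\tau$ points, all in $\cS_\tau$. By Lemma
3.2, the fibre product of $T_h$ and $\mathcal Q_\tau$ over $\cB_{N,d}$
consists of $\deg\tau$ reduced points.

By (\ref{cube}), this fibre product is the zero scheme in
$\Quot(E_0)\times T_h$ of a section of
$\bigoplus_i\cF_{y_i}^*\boxtimes\cO_i(1)$, a bundle of rank $ru$. So
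$\deg\tau$ is the integral of the top Chern class of this bundle.
Integrating first over $T_h$ gives the formula.
\end{proof}

\begin{remark}
Intersection numbers of this kind are given by the Vafa--Intriligator
formula [H, MO]. In the present case it reads
$$\deg\tau=(-1)^{e(r-1)}N^{r(g-1)}\sum
\frac{(\zeta_1^{-1}+\dots+\zeta_r^{-1})^u}
{(\zeta_1\cdots\zeta_r)^{d+g-1}\prod_{i\ne j}(\zeta_i-\zeta_j)^{g-1}},$$
the sum being over all sets of $r$ distinct $N$-th roots of unity. For
$r=1$ we get $\deg\tau=N^g$.
\end{remark}

\section{Bundles of higher rank}

Larson's theorem concerns line bundles only. In higher rank we use
instead an estimate for the slopes of $Q_V$, which gives less but holds
for every simple covering. Throughout this section $\pi$ is simple and
$V$ is a semistable bundle of rank $m$ on $X$.

For a line bundle $L$ on $X$, write $Q(L)=Q_{V\otimes L}$. This bundle
has rank $\nu=m^2n(n-1)$. Its degree is $-\deg\pi_*\End V=m^2b/2$, so
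its slope is
$$\mu=\frac b{2n(n-1)}.$$
By Lemma 2.1, $Q(L)=q_*G_L$ for a bundle $G_L$ on $Y$. This bundle is
semistable, being a tensor product of pull-backs of semistable bundles.
For a divisor $A$ on $X$, we have $G_{L(A)}=G_L(p_2^*A-p_1^*A)$. Thus
all the bundles $Q(L(A))$ have the same generic fibre, and for $x\in X$
and $y=\pi(x)$ there are inclusions
\begin{equation}\label{move}
Q(L)(-y)\subset Q(L(x))\subset Q(L)(y).
\end{equation}

\begin{lemma}
For a general line bundle $L$ of any given degree, the least
Harder--Narasimhan slope of $Q(L)$ is at least $\mu-\nu+1$.
\end{lemma}

\begin{proof}
Let $U\subset\Pic^k(X)$ be a dense open set on which the
Harder--Narasimhan type of $Q(L)$ is constant. It suffices to prove the
bound for one $L\in U$.

Choose a rational function $w$ on $X$ whose values on some unramified
fibre are distinct prime numbers. Then $\epsilon=p_2^*w/p_1^*w$ takes
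$n(n-1)$ distinct values on a fibre of $q$, so it generates $\CC(Y)$
over $\CC(C)$. Write $\operatorname{div}w=\sum_{i=1}^s(x_i-x_i')$.
Choose $L$ so that all the line bundles
$L_j=L(\sum_{i\le j}(x_i-x_i'))$, $0\le j\le s$, lie in $U$. By
(\ref{move}), $Q(L_j)\subset Q(L_{j+1})(D_j)$ for a divisor $D_j$ of
degree $2$ on $C$. Also $Q(L_s)=\epsilon^{-1}Q(L_0)$.

Suppose that two consecutive slopes of the common type differ by more
than $2$, and let $F_j\subset Q(L_j)$ be the corresponding step of the
Harder--Narasimhan filtration. Comparing slopes, we see that the map
$$F_j\longrightarrow\bigl(Q(L_{j+1})/F_{j+1}\bigr)(D_j)$$
is zero. So all the $F_j$ have the same generic fibre. Since
$F_s=\epsilon^{-1}F_0$, this fibre is a vector space over $\CC(Y)$.
Hence $F_0$ is the direct image of a subbundle of $G_L$. As $G_L$ is
semistable, $Q(L)/F_0$ has slope at least $\mu$.

Take for $F_0$ the last step of this kind, or $0$ if there is none. List
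the Harder--Narasimhan slopes of $Q(L)/F_0$, repeated according to rank,
as $\sigma_1\le\dots\le\sigma_l$, where $l\le\nu$. Then
$\sigma_i\le\sigma_1+2(i-1)$, and taking the average gives
$\mu\le\sigma_1+l-1$.
\end{proof}

\begin{proposition}
On the stack of semistable bundles of rank $m$ and given degree on $X$,
the morphism $V\mapsto\pi_*V$ is smooth outside a closed subset of
codimension at least
$$\kappa=\frac b{2n(n-1)}-m^2n(n-1)-2g+3.$$
\end{proposition}

\begin{proof}
The morphism $(V,L)\mapsto V\otimes L$ is smooth and surjective. So it
is enough to show that, for fixed $V$, every component $B$ of
$\{L\in J(X): H^1(Q(L))\ne0\}$ has codimension $k\ge\kappa$ in $J(X)$.

If $B'$ is a proper irreducible closed subset of a component of
$\Pic(X)$, then $\dim(B'+X)>\dim B'$. Otherwise $B'+x$ would be
independent of $x\in X$, and $B'$ would be invariant under $J(X)$. It
follows that every line bundle of degree $k$ has the form
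$L(x_1+\dots+x_k)$ with $L\in B$.

For $L\in B$ there is a non-zero map $Q(L)\to K_C$, so the least slope
of $Q(L)$ is at most $2g-2$. By (\ref{move}), the least slope of $Q(L')$
is then at most $2g-2+k$ for every $L'$ of degree $k$. Lemma 4.1 now
gives $2g-2+k\ge\mu-\nu+1$, as required.
\end{proof}

\begin{theorem}
Suppose that $g\ge1$ and that $\pi$ is simple with $b\ge2gm^2n^4$.
Consider the stack of semistable bundles $V$ of rank $m$ on $X$ with
$\deg\pi_*V=d$, and put $N=mn$. For $0<r<N$, the locus where $\pi_*V$
has type $\tau_r$ is non-empty, of pure codimension
$r(N-r)(g-1)+Ne_r-rd$. The union of the closures of these loci is the
locus where $\pi_*V$ is not semistable.
\end{theorem}

\begin{proof}
We have $u(\tau_r)\le N^2(g-1)/4+N$ and $N+m^2n(n-1)\le N^2$. Hence
$$u(\tau_r)+m^2n(n-1)+2g-3\le gN^2<\frac b{2n(n-1)},$$
so $u(\tau_r)<\kappa$. Clearly also $u(\tau_r)\le b/2\le\dim P$.

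By Theorem 1.4, applied to any semistable $V$, the inverse image of
$Z_{\tau_r}$ is non-empty. Each of its components has codimension at
most $u(\tau_r)$. By Proposition 4.2, the direct image morphism is
smooth at the general point of such a component. The component therefore
has codimension exactly $u(\tau_r)$, and its general point maps into
$\cS_{\tau_r}$. The theorem now follows from Lemma 3.2.
\end{proof}

\end{document}
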